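\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\supp{\mathrm{supp}}
\newcommand\dl{{\underline{\dim}_{\rm loc}}}
\newcommand\du{{\overline{\dim}_{\rm loc}}}
\newcommand\El{\underline{E}}
\newcommand\Eu{\overline{E}}

\title[Spectra of Moran measures without local dimension]{A short proof of Yuan's theorem on Moran measures without local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yuan constructed Moran measures whose local dimension exists nowhere on the support, and found the Hausdorff and packing spectra of their lower and upper local dimensions. We give a short proof of this theorem. One mixture of product measures and one switching rule reduce all the spectra to elementary questions about segments joining two plane curves. The same reduction gives the joint spectra. It recovers Yuan's formula for the joint Hausdorff spectrum, and shows that the formula for the joint packing spectrum needs an additional term.
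\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis sorts points by the rate at which the mass of small balls around them decays, and asks for the size of each class. For a finite Borel measure $\mu$ on $\mathbb R$, these rates are the lower and upper local dimensions
\[
\dl(\mu,x)=\liminf_{r\to0^+}\frac{\log\mu(B(x,r))}{\log r},\qquad
\du(\mu,x)=\limsup_{r\to0^+}\frac{\log\mu(B(x,r))}{\log r},
\]
and the classes are the level sets
\begin{align*}
\El(\mu,\alpha)&=\{x\in\supp(\mu):\dl(\mu,x)=\alpha\},\\
\Eu(\mu,\alpha')&=\{x\in\supp(\mu):\du(\mu,x)=\alpha'\},\\
E(\mu,\alpha,\alpha')&=\El(\mu,\alpha)\cap\Eu(\mu,\alpha').
\end{align*}

For a strongly separated self-similar measure, the dimension of $E(\mu,\alpha,\alpha)$ is the Legendre transform of the $L^q$-spectrum \cite[Chapter 11]{Falconer}. Measures that alternate between two rules on longer and longer blocks of scales behave differently. They were studied by Ben Nasr, Bhouri and Heurteaux \cite{BBH}, by Ben Nasr and Peyri\`ere \cite{BP}, and by Shen \cite{Shen}.

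In \cite{Yuan}, Yuan chose the two rules so far apart that $\dl(\mu,x)<\du(\mu,x)$ on the whole support. The main theorem there gives the Hausdorff and packing dimensions of $\El(\mu,\alpha)$ and $\Eu(\mu,\alpha')$. Its upper bounds go through the lower and upper $L^q$-spectra, large deviation spectra, and inequalities of Barral \cite{Barral}. Its lower bounds use five auxiliary measures, analysed one at a time, two of which have recursively defined switching times. A second theorem, on $E(\mu,\alpha,\alpha')$, requires more measures and a separate series of estimates. We know of no other proof of these results.

Here we follow a point of the plane whose coordinates are the mass exponent and the empirical entropy of $x$ at the $n$-th scale. This point lies on a segment joining two fixed curves, one for each rule. While one rule is in force, the end of the segment that belongs to the other rule does not move. This observation imposes a simple condition on the set of limit points. Conversely, every finite set satisfying the condition is traced out by a product measure. Each upper bound then comes from a supporting line, and each lower bound in the main theorem from a set of two or three points. We quote only the strong law of large numbers and the standard comparison between local dimensions and dimensions of sets.

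Several ingredients are borrowed. Lower bounds by product measures are as in \cite{BP,Yuan}. The five finite sets in Section~\ref{sec:proof1} are modelled on Yuan's five measures, and the tangent lines in Theorem~\ref{main2} are also Yuan's. The measure behind our upper bounds is Laplace's mixture from universal coding \cite[Section 13.2]{CT}. Dimensions were expressed through sets of accumulation points by Olsen and Winter \cite{OW} and by Baek, Olsen and Snigireva \cite{BOS} for self-similar measures, and through empirical entropies by Gu and Lutz \cite{GL} for digit frequencies. Our contribution is the condition that describes the limit sets when two rules alternate.

Section~\ref{sec:results} recalls the model and states the theorems. Section~\ref{sec:principle} carries out the reduction to the plane, and Section~\ref{sec:proofs} deduces the theorems from it.

\section{The construction and main results}\label{sec:results}

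Fix $A>B>2$, $0<p,q\le1/2$, and integers $0=N_0<N_1<\cdots$. Write $(A_1,p_1)=(A,p)$ and $(A_2,p_2)=(B,q)$. The \emph{block} of integers $(N_i,N_{i+1}]$ has \emph{type} $1$ if $i$ is even and type $2$ if $i$ is odd. Let $j(n)$ be the type of the block containing $n$.

Start with $[0,1]$, of mass $1$. At step $n$, replace each interval $I$ by its leftmost and rightmost closed subintervals of length $|I|/A_{j(n)}$. Label them with the digits $0$ and $1$, and give them the fractions $p_{j(n)}$ and $1-p_{j(n)}$ of the mass of $I$. In the limit we obtain a Cantor set $X$ and a probability measure $\mu$ with support $X$.

For $j=1,2$ put
\[
\beta_j(s)=-\frac{\log(p_j^s+(1-p_j)^s)}{\log A_j},\qquad
J_j=[\beta_j'(+\infty),\beta_j'(-\infty)]=\Big[\frac{-\log(1-p_j)}{\log A_j},\frac{-\log p_j}{\log A_j}\Big].
\]
As in \cite{Yuan}, the standing hypothesis is
\begin{equation}\label{ass}
N_{i+1}/N_i\to\infty\qquad\text{and}\qquad\max J_1<\min J_2 .
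\end{equation}
We also write
\[
\ell_{j,s}(y)=sy-\beta_j(s),\qquad \beta_j^*(y)=\inf_{s\in\mathbb R}\ell_{j,s}(y),\qquad P_j(y)=(y,\beta_j^*(y)),
\]
\[
e_j=\beta_j'(1),\qquad m_j=\beta_j'(0),\qquad D_j=\frac{\log2}{\log A_j}.
\]
Thus $\ell_{j,0}(y)=D_j$ and $\ell_{j,1}(y)=y$. The function $s\mapsto\ell_{j,s}(y)$ is convex, with derivative $y-\beta_j'(s)$. This determines its infimum over any interval, and gives the explicit values of the infima below.

\begin{theorem}[{Yuan \cite[Theorem 2.3 and Remark 2.4]{Yuan}}]\label{main}\leavevmode
\begin{enumerate}
\item $\El(\mu,\alpha)=\emptyset$ for $\alpha\notin J_1$, and $\Eu(\mu,\alpha')=\emptyset$ for $\alpha'\notin J_2$.
\item If $\alpha\in J_1$, then $\dim_P\El(\mu,\alpha)=D_2$ and
\[
\dim_H\El(\mu,\alpha)=\inf_{s\notin(0,1)}\ell_{1,s}(\alpha)=
\begin{cases}\min\{\alpha,D_1\},& e_1\le\alpha\le m_1,\\ \beta_1^*(\alpha),&\text{otherwise.}\end{cases}
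\]
\item If $\alpha'\in J_2$, then $\dim_H\Eu(\mu,\alpha')=\min\{D_1,\beta_2^*(\alpha')\}$ and
\[
\dim_P\Eu(\mu,\alpha')=\min_{0\le s\le1}\ell_{2,s}(\alpha')=
\begin{cases}\alpha',&\alpha'\le e_2,\\ \beta_2^*(\alpha'),& e_2\le\alpha'\le m_2,\\ D_2,&\alpha'\ge m_2.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Yuan} the two displayed spectra are also denoted by $\tilde\beta_1^*$ and $\tilde\beta_2^*$. Here $\tilde\beta_1$ is $\beta_1$ with its graph over $[0,1]$ replaced by a segment. To agree with the explicit formula proved there, $\tilde\beta_2^*$ must be read as an infimum over $s\in[0,1]$ only.
\end{remark}

We turn to the joint level sets. Given $(\alpha,\alpha')\in J_1\times J_2$, put
\[
P=P_1(\max\{\alpha,e_1\}),\qquad Q=P_2(\min\{\alpha',e_2\}).
\]
By \eqref{ass}, $s\mapsto\ell_{1,s}(y)$ is an increasing bijection of $\mathbb R$ for $y\in J_2$, and $s\mapsto\ell_{2,s}(y)$ is a decreasing bijection for $y\in J_1$. So there are unique $\sigma,\rho\in\mathbb R$ such that the line $\ell_{1,\sigma}$ passes through $Q$ and the line $\ell_{2,\rho}$ passes through $P$. Since $\beta_j^*(y)\le y$, we have $\sigma\le1\le\rho$.

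\begin{theorem}\label{main2}
For $(\alpha,\alpha')\in J_1\times J_2$,
\begin{align}
\dim_HE(\mu,\alpha,\alpha')&=\min\Big\{\beta_2^*(\alpha'),\ \inf_{s\le0\text{ or }s\ge\sigma}\ell_{1,s}(\alpha)\Big\},\label{jointH}\\
\dim_PE(\mu,\alpha,\alpha')&=\max\{\Pi_1,\Pi_2\},\label{jointP}
\end{align}
where
\[
\Pi_1=\min_{\sigma\le s\le0}\ell_{1,s}(\alpha),\qquad \Pi_2=\min_{0\le s\le\rho}\ell_{2,s}(\alpha'),
\]
and $\Pi_1$ is omitted if $\sigma>0$.
\end{theorem}

\begin{remark}
The points of tangency in \cite[Theorem 2.5]{Yuan} are $g(\alpha')=\beta_1'(\sigma)$ and $h(\alpha)=\beta_2'(\rho)$.

(i) The infimum in \eqref{jointH} is $\min\{D_1,\ell_{1,\sigma}(\alpha)\}$ if $g(\alpha')\le\alpha<m_1$, and $\beta_1^*(\alpha)$ otherwise. This gives the three cases of Yuan's Hausdorff formula. (In Yuan's domain II one has $\beta_2^*(\alpha')\ge D_1$, so the first term of \eqref{jointH} drops out.)

(ii) The number $\Pi_2$ is $\ell_{2,\rho}(\alpha')$ if $\alpha'<h(\alpha)$, and $\beta_2^*(\min\{\alpha',m_2\})$ otherwise. This is the value stated in \cite[Theorem 2.5(2)]{Yuan} for the packing dimension. Remark~\ref{example} shows that $\Pi_1>\Pi_2$ can occur, so that statement needs the correction \eqref{jointP}. Our comparison is with the arXiv version of \cite{Yuan}.
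\end{remark}

\section{A general principle}\label{sec:principle}

We use two textbook facts.
\begin{enumerate}
\item[(F1)] \cite[Proposition 2.3]{Falconer} Let $\nu$ be a finite Borel measure on $\mathbb R$ and $E$ a Borel set. If $\dl(\nu,x)\le a$ for all $x\in E$, then $\dim_HE\le a$. If $\dl(\nu,x)\ge a$ for all $x\in E$ and $\nu(E)>0$, then $\dim_HE\ge a$. Both statements also hold with $\du$ and $\dim_P$.
\item[(F2)] \cite[Section 5.1]{Chung} If $Y_k$ are independent, uniformly bounded random variables, then $n^{-1}\sum_{k\le n}(Y_k-\mathbb EY_k)\to0$ almost surely.
\end{enumerate}

Let $I_n(x)$ be the interval of step $n$ containing $x\in X$. Its length is $e^{-t_n}$, where $t_n=\sum_{k\le n}\log A_{j(k)}$. Distinct intervals of step $n$ are at least $(B-2)e^{-t_n}$ apart, so for $0<\delta<B-2$,
\[
X\cap B(x,\delta e^{-t_n})\subset I_n(x)\subset B(x,e^{-t_n}).
\]
The increments of $t_n$ are bounded. Hence, for any probability measure $\nu$ on $X$, the numbers $\dl(\nu,x)$ and $\du(\nu,x)$ are the lower and upper limits of
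\[
d(\nu,x,n)=-t_n^{-1}\log\nu(I_n(x)).
\]

Write $H(\theta,\eta)=-\theta\log\eta-(1-\theta)\log(1-\eta)$ and $H(\theta)=H(\theta,\theta)$, with $0\log0=0$. In the plane with coordinates $(u,v)$, consider the compact curves
\[
\Gamma_j=\gamma_j([0,1]),\qquad \gamma_j(\theta)=\frac{1}{\log A_j}\big(H(\theta,p_j),H(\theta)\big)\qquad(j=1,2).
\]
A \emph{chord} is a segment with one end on $\Gamma_1$ and the other on $\Gamma_2$. A compact set $L\subset\mathbb R^2$ is \emph{admissible} if
\begin{center}
$L$ meets both curves, and each point of $L$ lies on a chord with an end in $L$.
\end{center}
The second condition is automatic for points of $L$ on the curves. The \emph{span} of $L$ is the interval $[\min_Lu,\max_Lu]$.

\begin{lemma}\label{upper}
To each $x\in X$ one can attach an admissible set $L(x)$, with span $[\dl(\mu,x),\du(\mu,x)]$, so that every nonempty Borel set $E\subset X$ satisfies
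\[
\dim_HE\le\sup_{x\in E}\,\min_{L(x)}v,\qquad \dim_PE\le\sup_{x\in E}\,\max_{L(x)}v .
\]
\end{lemma}

\begin{proof}
For $n>N_1$, let $n_j$ be the number of positions $k\le n$ of type $j$, and let $z_j$ be the number of these at which $x$ has the digit $0$. Put
\[
U_{j,n}=\gamma_j(z_j/n_j),\qquad Z_n=\frac{n_1\log A_1}{t_n}\,U_{1,n}+\frac{n_2\log A_2}{t_n}\,U_{2,n}.
\]
Let $L(x)$ be the set of limit points of $(Z_n)$. It has the stated span, because $u(Z_n)=d(\mu,x,n)$.

When $N$ runs through the ends of the blocks of type $j$, \eqref{ass} gives $Z_N-U_{j,N}\to0$. So $L(x)$ meets $\Gamma_j$. Now let $R\in L(x)$. Choose a subsequence along which $Z_n\to R$, $U_{1,n}\to U_1$, $U_{2,n}\to U_2$, and $n$ has a constant type, say $3-j$. Then $R$ lies on the chord $[U_1,U_2]$. Let $N$ be the end of the block preceding that of $n$. No position in $(N,n]$ has type $j$, so $U_{j,n}=U_{j,N}=Z_N+o(1)$. Thus $U_j\in L(x)$, and $L(x)$ is admissible.

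Build a measure like $\mu$ with $(\theta_1,\theta_2)$ in place of $(p,q)$, and let $\nu$ be its average over $(\theta_1,\theta_2)\in[0,1]^2$. Then
\[
\nu(I_n(x))=\prod_{j=1}^2\int_0^1\theta^{z_j}(1-\theta)^{n_j-z_j}\,d\theta
=\prod_{j=1}^2\frac1{(n_j+1)\binom{n_j}{z_j}}\ge\frac{e^{-t_nv(Z_n)}}{(n+1)^2}.
\]
The inequality holds because $\binom mz e^{-mH(z/m)}$ is a binomial probability, hence at most $1$. So $d(\nu,x,n)\le v(Z_n)+o(1)$ for every $x$, and (F1) gives both bounds.
\end{proof}

\begin{lemma}\label{lower}
If $L$ is a finite admissible set with span $[\alpha,\alpha']$, then $E(\mu,\alpha,\alpha')$ is nonempty, and
\[
\dim_HE(\mu,\alpha,\alpha')\ge\min_Lv,\qquad\dim_PE(\mu,\alpha,\alpha')\ge\max_Lv .
\]
\end{lemma}

\begin{proof}
Consider points $G_k=\gamma_{j(k)}(\theta_k)$, where $\theta_k$ takes finitely many values. Let $\nu$ be the measure on $X$ under which the digits are independent and the $k$-th digit is $0$ with probability $\theta_k$. By (F2), for $\nu$-almost every $x$,
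\[
\big(d(\mu,x,n),d(\nu,x,n)\big)=M_n+o(1),\qquad\text{where } M_n=\frac1{t_n}\sum_{k\le n}(\log A_{j(k)})\,G_k .
\]
By (F1), it suffices to choose $(G_k)$ so that the set of limit points of $(M_n)$ contains $L$ and lies in the convex hull of $L$. Note that if $G_k=G$ for $m<k\le n$, then
\begin{equation}\label{move}
M_n=\frac{t_m}{t_n}M_m+\Big(1-\frac{t_m}{t_n}\Big)G .
\end{equation}

By admissibility, each $R\in L$ can be written as
\[
R=cV+(1-c)W,\qquad V\in L\cap\Gamma_j,\quad W\in\Gamma_{3-j},\quad 0<c\le1,
\]
for some $j$. (If $R$ is on one of the curves, take $V=R$ and $c=1$.) Reserve for each $R$ infinitely many pairs of consecutive blocks, of types $j$ and $3-j$ in this order, all the reserved pairs being disjoint. On the first block of such a pair, ending at $N$ say, put $G_k=V$. On the second, put $G_k=W$ as long as $t_k\le t_N/c$. At all remaining positions use a fixed point of $L\cap\Gamma_1$ or of $L\cap\Gamma_2$, according to the type.

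In every late block $(N_i,N_{i+1}]$, the sequence $G_k$ equals one point of $L$ from a position $O(N_i)=o(N_{i+1})$ onwards. By \eqref{move}, $M_{N_{i+1}}$ is within $o(1)$ of that point. In particular, in a pair reserved for $R$ we have $M_N=V+o(1)$. At the last $n$ with $t_n\le t_N/c$ we have $t_N/t_n=c+o(1)$, so \eqref{move} gives $M_n=R+o(1)$. Thus each point of $L$ is a limit point, and the distance from $M_n$ to $L$ tends to $0$ along the ends of blocks and these switching times. Between two consecutive such times, $M_n$ moves along a segment by \eqref{move}. Hence all limit points lie in the convex hull of $L$.
\end{proof}

\section{Proof of the results}\label{sec:proofs}

We say that a set lies \emph{below} a line $\ell$ if $v\le\ell(u)$ at all its points.

\begin{lemma}\label{curves}\leavevmode
\begin{enumerate}
\item[(a)] The curve $\Gamma_j$ has span $J_j$, lies below every $\ell_{j,s}$, and contains $P_j(y)$ for all $y\in J_j$.
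\item[(b)] The point $P_j(\beta_j'(s))$ is on $\ell_{j,s}$. In particular, $P_j(e_j)=(e_j,e_j)$ and $P_j(m_j)=(m_j,D_j)$.
\item[(c)] Every chord lies below $\ell_{1,s}$ for $s\ge1$, and below $\ell_{2,s}$ for $s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The abscissa $y$ of $\gamma_j(\theta)$ is affine in $\theta$ and runs through $J_j$. With $\eta_s=p_j^s/(p_j^s+(1-p_j)^s)$, concavity of the logarithm gives
\[
\ell_{j,s}(y)=\frac{H(\theta,\eta_s)}{\log A_j}\ge\frac{H(\theta)}{\log A_j}.
\]
If $p_j<1/2$, then $\eta_s$ runs through $(0,1)$, and taking the infimum over $s$ gives $P_j(y)=\gamma_j(\theta)$. If $p_j=1/2$, then $J_j=\{D_j\}$ and $P_j(D_j)=\gamma_j(1/2)$.

(b) For $y=\beta_j'(s)$, the convex function $r\mapsto\ell_{j,r}(y)$ is stationary at $r=s$.

(c) By \eqref{ass}, $\beta_1-\beta_2$ is decreasing, and it vanishes at $1$. So $\ell_{2,s}\le\ell_{1,s}$ for $s\ge1$, and $\ell_{1,s}\le\ell_{2,s}$ for $s\le1$. Now apply (a) to both ends of the chord.
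\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof1}

Let $L$ be admissible with span $[\alpha,\alpha']$. It meets both curves and is covered by chords, so $\alpha\in J_1$ and $\alpha'\in J_2$. Taking $L=L(x)$ proves (1).

\medskip\noindent\textbf{Upper bounds.}
Apply Lemma~\ref{curves}(a) or (c) to the point named on the right, using $\alpha\le u\le\alpha'$ on $L$:
\begin{equation}\label{bounds}
\begin{array}{lll}
\min_Lv\le\ell_{1,s}(\alpha)&\text{for }s\ge1&\text{(a leftmost point of $L$)},\\[2pt]
\min_Lv\le\ell_{1,s}(\alpha)&\text{for }s\le0&\text{(a point of $L\cap\Gamma_1$)},\\[2pt]
\min_Lv\le\ell_{2,s}(\alpha')&\text{for }s\le1&\text{(a rightmost point of $L$)},\\[2pt]
\min_Lv\le\ell_{2,s}(\alpha')&\text{for }s\ge0&\text{(a point of $L\cap\Gamma_2$)},\\[2pt]
\max_Lv\le\ell_{2,s}(\alpha')&\text{for }0\le s\le1&\text{(a highest point of $L$)}.
\end{array}
\end{equation}
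In particular, $s=0$ gives $\min_Lv\le D_1$ and $\max_Lv\le D_2$. By Lemma~\ref{upper}, all four upper bounds follow.

\medskip\noindent\textbf{Lower bounds.}
Let $\alpha\in J_1$ and $\alpha'\in J_2$, and consider the following sets.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{range}&\text{points of }L&\text{heights}\\ \hline
\text{all }\alpha&P_1(\alpha),\ P_2(m_2)&\min v=\beta_1^*(\alpha),\quad\max v=D_2\\
e_1\le\alpha\le m_1&(\alpha,\alpha),\ P_1(m_1),\ P_2(e_2)&\min v=\min\{\alpha,D_1\}\\ \hline
\text{all }\alpha'&P_1(m_1),\ P_2(\alpha')&\min v=\min\{D_1,\beta_2^*(\alpha')\},\quad\max v\ge\beta_2^*(\alpha')\\
\alpha'\le e_2&P_1(e_1),\ (\alpha',\alpha'),\ P_2(\alpha')&\max v=\alpha'\\
\alpha'\ge m_2&P_1(m_1),\ P_2(m_2),\ P_2(\alpha')&\max v=D_2
\end{array}
\]
Each set is admissible. Indeed, the only points that may be off the curves are $(\alpha,\alpha)$ and $(\alpha',\alpha')$. They lie on the chord from $P_1(e_1)=(e_1,e_1)$ to $P_2(e_2)=(e_2,e_2)$, and in each case $L$ contains an end of this chord. In the first two rows the span begins at $\alpha$, and in the last three it ends at $\alpha'$. So Lemma~\ref{lower} gives all the lower bounds in (2) and (3). \qed

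\subsection{Proof of Theorem~\ref{main2}}

We first sharpen Lemma~\ref{curves}(c).
\begin{enumerate}
\item[(i)] A chord whose end on $\Gamma_2$ has $u\le\alpha'$ lies below $\ell_{1,s}$ for all $s\ge\sigma$.
\item[(ii)] A chord whose end on $\Gamma_1$ has $u\ge\alpha$ lies below $\ell_{2,s}$ for all $s\le\rho$.
\end{enumerate}
Both rest on the fact that the concave function $\beta_j^*(y)-y$ is largest at $y=e_j$. In (i), only the case $\sigma\le s<1$ is new. In that case $\alpha'<e_2$, the point $Q=P_2(\alpha')$ is below $\ell_{1,s}$, and $\beta_2^*(y)-sy$ increases on $J_2\cap(-\infty,e_2]$. So the end on $\Gamma_2$ is below $\ell_{1,s}$, and so is the other end by Lemma~\ref{curves}(a). In (ii), only the case $1<s\le\rho$ is new. Then $\alpha>e_1$, the point $P=P_1(\alpha)$ is below $\ell_{2,s}$, and $\beta_1^*(y)-sy$ decreases on $J_1\cap[e_1,\infty)$. So again both ends are below the line.

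For the lower bounds we use the admissible set $L_0=\{P_1(\alpha),P_2(\alpha')\}$ and the points
\[
R_1=(\alpha,\ell_{1,\sigma}(\alpha)),\qquad R_2=(\alpha',\ell_{2,\rho}(\alpha')).
\]
If $\alpha>\beta_1'(\sigma)$, then $R_1$ lies on the chord from $P_1(\beta_1'(\sigma))$ to $Q$. If $\alpha'<\beta_2'(\rho)$, then $R_2$ lies on the chord from $P$ to $P_2(\beta_2'(\rho))$.

\medskip\noindent\textbf{Hausdorff dimension.}
Let $L$ be admissible with span $[\alpha,\alpha']$, and let $R$ be a leftmost point of $L$. It lies on a chord with an end in $L$. If that end is on $\Gamma_1$, it must be $R$ itself. Otherwise (i) applies. In both cases $v(R)\le\ell_{1,s}(\alpha)$ for $s\ge\sigma$. With \eqref{bounds} and Lemma~\ref{upper}, this gives the upper bound in \eqref{jointH}.

If $\alpha\le\beta_1'(\sigma)$ or $\alpha\ge m_1$, the infimum in \eqref{jointH} is $\beta_1^*(\alpha)$, and we apply Lemma~\ref{lower} to $L_0$. Otherwise $\beta_1'(\sigma)<\alpha<m_1$, so $\sigma>0$ and $Q$ is higher than $R_1$. We then apply Lemma~\ref{lower} to $\{R_1,P_1(m_1),Q,P_2(\alpha')\}$, whose least height is $\min\{\ell_{1,\sigma}(\alpha),\ell_{1,0}(\alpha),\beta_2^*(\alpha')\}$.

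\medskip\noindent\textbf{Packing dimension.}
Let $L$ be admissible with span $[\alpha,\alpha']$. Each $R\in L$ lies on a chord $[U_1,U_2]$, with $U_j\in\Gamma_j$, that has an end in $L$.
\begin{itemize}
\item If $U_1\in L$, then (ii) and $u(R)\le\alpha'$ give $v(R)\le\Pi_2$.
\item If $U_2\in L$ and $\sigma\le0$, then (i) and $u(R)\ge\alpha$ give $v(R)\le\Pi_1$.
\item If $U_2\in L$ and $\sigma>0$, then $v(U_1)\le D_1<v(Q)$. The points $Q$ and $U_2$ are on $\Gamma_2$ and have $u\le\alpha'$, so their heights are at most $\Pi_2$ by Lemma~\ref{curves}(a). Hence $v(R)\le\Pi_2$.
\end{itemize}
Lemma~\ref{upper} now gives the upper bound in \eqref{jointP}. For the lower bound, enlarge $L_0$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{range}&\text{points added}&\text{height reached}\\ \hline
\alpha'\ge\beta_2'(\rho)&P_2(\min\{\alpha',m_2\})&\Pi_2\\
\alpha'<\beta_2'(\rho)&P,\ R_2&\Pi_2\\
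\sigma\le0,\ \alpha\le\beta_1'(\sigma)&P_1(\max\{\alpha,m_1\})&\Pi_1\\
\sigma\le0,\ \alpha>\beta_1'(\sigma)&Q,\ R_1&\Pi_1
\end{array}
\]
Each resulting set is admissible with span $[\alpha,\alpha']$, and Lemma~\ref{lower} completes the proof. \qed

\begin{remark}\label{example}
The term $\Pi_1$ cannot be dropped. Take $p=q=1/3$, $B=3$ and $s>1$, and define $A$ by $\log3/\log A=\beta_2(s)/s$. Then
\[
\max J_1=\beta_2(s)/s<\min J_2<1,
\]
so $A>B$ and the inequality in \eqref{ass} holds. Let $\alpha=\max J_1$ and $\alpha'=\beta_2'(s)$. Then $P=(\alpha,0)$, $\rho=s$, and $\Pi_2=\beta_2^*(\alpha')=v(Q)$. As $s\to\infty$, this number tends to $0$, while $D_1=\alpha\log2/\log3$ has a positive limit. For large $s$ we therefore have $v(Q)<D_1$, that is, $\sigma<0$. Since $\alpha>\beta_1'(\sigma)$, it follows that
\[
\Pi_1=\ell_{1,\sigma}(\alpha)>\ell_{1,\sigma}(\alpha')=v(Q)=\Pi_2 .
\]
Here the largest entropy occurs early in a block of type $1$, before the mass exponent has fallen from $\alpha'$ to $\alpha$. The upper estimate in the proof of \cite[Theorem 2.5(2)]{Yuan} covers only the scales in blocks of type $2$. Theorem~\ref{main} is not affected.
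\end{remark}

\begin{thebibliography}{99}

\bibitem{BOS} I.~S. Baek, L. Olsen and N. Snigireva, \emph{Divergence points of self-similar measures and packing dimension}, Adv. Math. \textbf{214} (2007), 267--287.

\bibitem{Barral} J. Barral, \emph{Inverse problems in multifractal analysis of measures}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015); arXiv:1311.3895.

\bibitem{BBH} F. Ben Nasr, I. Bhouri and Y. Heurteaux, \emph{The validity of the multifractal formalism: results and examples}, Adv. Math. \textbf{165} (2002), 264--284.

\bibitem{BP} F. Ben Nasr and J. Peyri\`ere, \emph{Revisiting the multifractal analysis of measures}, Rev. Mat. Iberoam. \textbf{29} (2013), 315--328; arXiv:1005.4866.

\bibitem{Chung} K.~L. Chung, \emph{A Course in Probability Theory}, 3rd ed., Academic Press, 2001.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

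\bibitem{Falconer} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.

\bibitem{GL} X. Gu and J.~H. Lutz, \emph{Dimension and relative frequencies}, arXiv:cs/0703085 (2007).

\bibitem{OW} L. Olsen and S. Winter, \emph{Normal and non-normal points of self-similar sets and divergence points of self-similar measures}, J. London Math. Soc. \textbf{67} (2003), 103--122.

\bibitem{Shen} S. Shen, \emph{Multifractal analysis of some inhomogeneous multinomial measures with distinct analytic Olsen's $b$ and $B$ functions}, J. Stat. Phys. \textbf{159} (2015); arXiv:1311.7386.

\bibitem{Yuan} Z. Yuan, \emph{Multifractal spectra of Moran measures without local dimension}, arXiv:1811.05075 (2018).

\end{thebibliography}

\end{document}
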